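# Radiative shock profiles of arbitrary amplitude without the differential approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattanzio, Mascia and Serre constructed profiles for weak, genuinely nonlinear shocks of systems of conservation laws coupled to one elliptic equation for the radiative flux. We replace the elliptic equation by the transfer equation that it approximates, with an opacity depending on frequency and on the state. We prove an existence theorem with no smallness or convexity assumption. For weak shocks of general systems, a profile exists if and only if Liu's strict entropy condition holds. For a Bethe–Weyl fluid, every compressive gas-dynamical shock and every fast or slow magnetohydrodynamic shock has a profile. For polytropic gases, the threshold for the Zel'dovich temperature spike is independent of the opacity.

## 1. Introduction

Lattanzio, Mascia and Serre [LMS1] studied travelling waves of

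$$u_t+f(u)_x+Lq_x=0,\qquad -q_{xx}+Rq+g(u)_x=0, \tag{1}$$

with $u,L\in\mathbb R^n$, $R>0$ and $g(u)=G\cdot u$. The elliptic equation is the *differential approximation* of radiative transfer. We study the system before this approximation is made:

$$u_t+f(u)_x+Lq_x=0,\qquad q=\int_\Omega (I^+-I^-)\,dm(\omega),\qquad \pm\partial_xI^\pm=\kappa(\omega,u)\big(b(\omega,\theta(u))-I^\pm\big). \tag{2}$$

**Standing assumptions.** The vector $L$ is nonzero. The flux $f$ and the temperature $\theta$ are $C^1$ on an open set $\mathcal O\subset\mathbb R^n$, and $\theta$ takes values in an open interval $\mathcal T$. The measure $m$ is nonzero and $\sigma$-finite, and $\kappa,b$ are measurable in $\omega$. The opacity $\kappa(\omega,\cdot)$ is continuous and positive, and $b(\omega,\cdot)\in C^1(\mathcal T)$ with $\partial_\vartheta b>0$. For compact sets $\mathcal K\subset\mathcal O$ and $J\subset\mathcal T$,

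$$\int_\Omega\big(1+\max_{\mathcal K}\kappa\big)\max_J\partial_\vartheta b\;dm<\infty. \tag{3}$$

The opacity is called *separable* if $\kappa=\kappa_1(\omega)\kappa_2(u)$.

**Examples.**

* If $\Omega$ is one point of unit mass, $\kappa=\sqrt R$, $b=\vartheta/(2\sqrt R)$ and $\theta=g$, then (2) is (1). A finite $\Omega$ gives multigroup and discrete-ordinate models.
* Take $\omega=(\nu,\mu)\in(0,\infty)\times(0,1]$, $dm=2\pi\mu\,d\mu\,d\nu$, $\kappa=\sigma_\nu(u)/\mu$, and let $b$ be Planck's function $B_\nu$. This gives the full transfer equation $\mu I_x=\sigma_\nu(u)(B_\nu(\theta)-I)$. Grey opacities $\sigma_\nu=\sigma(u)$ are separable.

### Previous results

*Scalar equations.* Profiles for (1) were constructed by Schochet and Tadmor [ST], by Kawashima and Nishibata [KN], and in [LMS1]. Chmaj [Ch] treated Burgers' flux with more general convolution kernels.

*General systems.* The main theorem of [LMS1] (Theorem 1.6 of the arXiv version) gives a profile of (1), unique up to shift, for every sufficiently weak Lax shock of a genuinely nonlinear field. Its hypothesis is $(l\cdot L)(G\cdot r)>0$, where $l,r$ are the eigenvectors of the field. Theorem 1.8 there shows that the profile becomes smoother as the shock weakens. Theorem 5.3 drops genuine nonlinearity but needs an additional small parameter in front of $q_{xx}$. Nonlinear $g$ is treated in [LMS2], again for weak shocks.

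*Polytropic gas dynamics with the elliptic equation.* Weak shocks were treated by Lin, Coulombel and Goudon [LCG], and a range of strong shocks by Coulombel, Goudon, Lafitte and Lin [CGLL]. Mascia [Ma] covered all amplitudes, with uniqueness, at most one jump, and the sharp threshold for the temperature spike. He also noted that his analysis extends to gases with a strictly concave reduced flux. Cheng and Eun [CE] recently obtained detailed estimates for weak profiles.

These results for systems all reduce the problem to an ordinary differential equation. For the transfer equation itself I know only formal and numerical studies of shock structure, such as [ZR, FML]. Travelling waves with transfer have been constructed for a Stefan problem in [DV].

### What is new

1. The elliptic equation is replaced by the general transfer model (2).
2. Smallness is replaced by explicit conditions along a curve in state space (Theorem 1). They hold at every amplitude in gas dynamics and magnetohydrodynamics (Theorem 4).
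3. For weak shocks, neither genuine nonlinearity nor an additional small parameter is needed, and the existence criterion is necessary and sufficient (Theorem 3).

In general, (2) has neither a phase plane nor a comparison principle. The proof combines a half-line problem, a maximum principle and entropy dissipation.

I prove uniqueness only for separable opacities and monotone temperature along the curve. I do not prove that a strong profile always has finitely many jumps. As in (1), scattering and radiation pressure are neglected.

## 2. Results

A *profile* for $(u_-,u_+,s)$ is a function $u(x)$ with values in a compact subset of $\mathcal O$, with one-sided limits everywhere and $u(\pm\infty)=u_\pm$, such that $u(x-st)$ is a weak solution of (2). The intensities $I^\pm$ are required to be bounded in $x$ for each $\omega$. We use right-continuous representatives and write $\theta_\pm=\theta(u_\pm)$.

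By Lemma 5 below, $q$ is Lipschitz and vanishes at $\pm\infty$. The profile equation is therefore

$$f(u)-f(u_-)-s(u-u_-)=-qL. \tag{4}$$

Following [LMS1], we reduce (4) to a scalar equation. An *arc* is an injective $C^1$ map $U:\mathcal I\to\mathcal O$, defined on a compact interval $\mathcal I\ni0$, such that $U(0)=u_-$ and

$$f(U(k))-f(u_-)-s(U(k)-u_-)=\varphi(k)L$$

for a scalar function $\varphi$. Put $\Theta=\theta\circ U$. For $u=U(w)$, equation (4) becomes $\varphi(w)=-q$.

A pair $k_l\ne k_r$ is *admissible* if

$$\varphi(k_l)=\varphi(k_r),\qquad (k_r-k_l)(\varphi(k)-\varphi(k_l))\ge0\quad\text{for all $k$ between $k_l$ and $k_r$.}$$

These are the Rankine–Hugoniot condition and Oleinik's condition along the arc. A profile $U(w)$ is *admissible* if each jump $(w(x-),w(x+))$ is an admissible pair.

**Theorem 1 (existence at arbitrary amplitude).** *Let $U:[0,\ell]\to\mathcal O$ be an arc with $U(d)=u_+$, where $0<d\le\ell$. Assume:*

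* **(H1)** *$\varphi>0$ on $(0,d)$, $\varphi(d)=0$, $\varphi<0$ on $(d,\ell]$, and $\varphi$ is constant on no interval.*
* **(H2)** *$\Theta\ge\theta_-$, $\Theta$ is strictly increasing near $0$, and one of the following holds:*
  * *(a) $\ell=d$ and $\Theta\le\theta_+$;*
  * *(b) $\ell>d$, $\Theta(\ell)=\theta_-$ and $\varphi(\ell)=\min\varphi$.*
* **(H3)** *There is $\beta\in C^1$ with $\beta'>0$ such that $\int_{k_l}^{k_r}\beta(\Theta)\varphi'\,dk\le0$ for every admissible pair.*

*Then there is an admissible profile for $(u_-,u_+,s)$ on this arc.*

If the system has an entropy pair $(\eta,\psi)$ with $\nabla\eta\cdot L=\beta(\theta)$, the integral in (H3) is the jump of $\psi-s\eta$. Thus (H3) says that admissible jumps satisfy the entropy inequality.

If $\ell=d$ and $\Theta$ is strictly increasing, (H2) and (H3) hold automatically, by (9) below. Case (b) allows both the temperature and $w$ to overshoot their final values.

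**Theorem 2 (necessity, uniqueness, overshoot).** *Let $U:\mathcal I\to\mathcal O$ be an arc with $U(d)=u_+$ and $d>0$.*

1. *If $\Theta$ is strictly increasing and the arc carries an admissible profile, then $\varphi>0$ on $(0,d)$.*
2. *If, in addition, the opacity is separable, then the admissible profile on the arc is unique up to shift, and $w$ is nondecreasing.*
3. *If $d$ is interior to $\mathcal I$, $\varphi'(d)<0$, $\Theta'(d)<0$ and $\theta_-<\theta_+$, then every profile on the arc satisfies $\sup\theta(u)>\theta_+$.*

For weak shocks, fix $u_0\in\mathcal O$ and a simple real eigenvalue $\lambda_0$ of $Df(u_0)$, with left and right eigenvectors normalized by $l\cdot r=1$. Assume that $f,\theta,\kappa(\omega,\cdot),b(\omega,\cdot)$ are smooth. Assume also that near $u_0$ and $\theta(u_0)$, for every $j\ge1$,

$$|D_u^j\kappa|\le C_j\kappa,\qquad |\partial_\vartheta^jb|\le C_jb_0(\omega),\qquad \int(1+\kappa_0)b_0\,dm<\infty, \tag{5}$$

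where $\kappa_0=\kappa(\cdot,u_0)$ and $b_0$ is some majorant. These bounds are trivial for (1).

A weak jump $(u_l,u_r,s)$ of this family satisfies *Liu's condition* [Li] if the shock speed along the Hugoniot curve of $u_l$ is at least $s$ between $u_l$ and $u_r$. The condition is *strict* if that speed exceeds $s$ strictly between them.

**Theorem 3 (weak shocks).** *Assume (5) and $(l\cdot L)(\nabla\theta(u_0)\cdot r)>0$. There are a neighbourhood $\mathcal U$ of $u_0$ and $\varepsilon_0>0$ with the following property. Let $(u_-,u_+,s)$ satisfy the Rankine–Hugoniot condition, with $u_-\neq u_+$ and*

$$|u_--u_0|+|u_+-u_0|+|s-\lambda_0|<\varepsilon_0 .$$

*Then a profile with values in $\mathcal U$, whose jumps satisfy Liu's condition, exists if and only if $(u_-,u_+,s)$ satisfies Liu's strict condition.*

*In that case there is a profile of class $C^N$ for every integer $N\le\varepsilon_0/|u_+-u_-|$, in particular of class $C^1$. For separable opacities, the profile is unique up to shift among profiles in $\mathcal U$ whose jumps satisfy Liu's condition.*

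Weak Lax shocks of a genuinely nonlinear field satisfy Liu's strict condition. Theorem 3 therefore contains the main theorem of [LMS1], with uniqueness understood locally, as in its proof. It is a radiative counterpart of the theorem of Majda and Pego [MP] on viscous profiles.

Finally, consider ideal magnetohydrodynamics. Let $v$ and $v_\perp$ be the normal and transverse velocities, $\alpha$ the constant normal magnetic field, and $H$ the transverse field. Then

$$u=(\rho,\ \rho v,\ \rho v_\perp,\ H,\ E),\qquad E=\rho\big(e+\tfrac12v^2+\tfrac12|v_\perp|^2\big)+\tfrac12|H|^2,$$

$$f=\big(\rho v,\ \ \rho v^2+p+\tfrac12|H|^2,\ \ \rho vv_\perp-\alpha H,\ \ vH-\alpha v_\perp,\ \ (E+p+\tfrac12|H|^2)v-\alpha H\cdot v_\perp\big),$$

and $L=(0,\dots,0,1)$. Gas dynamics is the case $H=v_\perp=0$.

Put $\tau=1/\rho$ and let $e=e(\tau,S)$ be $C^3$ on $(0,\infty)\times\mathbb R$, with $p=-e_\tau$ and $\theta=e_S>0$. We assume the Bethe–Weyl conditions

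$$p_\tau<0,\qquad p_{\tau\tau}>0,\qquad p_S>0,\qquad\theta_S>0 .$$

We also assume that $\theta(\tau,\cdot)$ maps onto $(0,\infty)$, and that $p=\hat p(\tau,\theta)$ tends to $+\infty$ as $\theta\to\infty$ or $\tau\to0$ with the other variable fixed. Every polytropic gas with $\gamma>1$ qualifies.

After a reflection, a compressive shock has mass flux $j=\rho_\pm(v_\pm-s)>0$ and $\tau_+<\tau_-$. Put $\tau_A=\alpha^2/j^2$. The shock is *fast* if $\tau_\pm>\tau_A$ and *slow* if $\tau_\pm<\tau_A$.

**Theorem 4 (fluids).** *Under the standing assumptions on the radiation, every compressive gas-dynamical shock, and every compressive fast or slow shock, has a profile. Its jumps are compressive shocks of the same kind, across which $S$ increases.*

*In gas dynamics these jumps are Lax shocks. Moreover, $\sup\theta>\theta_+$ whenever the downstream flow is isothermally subsonic, that is, $j^2<-\hat p_\tau(\tau_+,\theta_+)$. For a polytropic gas with upstream Mach number $\mathrm{Ma}$, this condition reads*

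$$\gamma(3-\gamma)\mathrm{Ma}^2>3\gamma-1 .$$

*If this last inequality fails, there is a profile with $\theta_-\le\theta\le\theta_+$.*

## 3. Two lemmas

Fix an arc. Suppressing $\omega$, write $\kappa(k)=\kappa(\omega,U(k))$ and $B(k)=b(\omega,\Theta(k))$. For measurable $w:\mathbb R\to\mathcal I$, the bounded solutions of the transfer equations are

$$I^+(x)=\int_{-\infty}^xB(w(y))\,\kappa(w(y))\,e^{-\int_y^x\kappa(w)}\,dy,\qquad I^-(x)=\int_x^{\infty}B(w(y))\,\kappa(w(y))\,e^{-\int_x^y\kappa(w)}\,dy .$$

Thus $I^\pm(x)$ are averages of $B(w)$ over the two half-lines, with strictly positive probability densities. Denote the resulting flux by $q[w]$, and define $T^\pm$ by $b(\omega,T^\pm)=I^\pm$.

**Lemma 5.**

1. *There is $M$, independent of $w$, such that $q=q[w]$ satisfies $|q|,|q'|\le M$, and*
$$q'=\sum_\pm\int\kappa(w)\,(B(w)-I^\pm)\,dm. \tag{6}$$
*If $w$ is continuous, then $q\in C^1$.*
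2. *If $w_i\to w$ a.e., then $q[w_i]\to q[w]$ locally uniformly.*
3. *If $\Theta(w)\to\vartheta$ at one end of $\mathbb R$, then $I^\pm\to b(\omega,\vartheta)$ and $\int|I^+-I^-|\,dm\to0$ at that end.*
4. *For bounded nondecreasing $\beta$, put*
$$\mathcal R_\beta=\int_\Omega\int_{T^-}^{T^+}\beta(\vartheta)\,\partial_\vartheta b\,d\vartheta\,dm .$$
*Then $\mathcal R_\beta$ is bounded and Lipschitz, tends to $0$ in the situation of part 3, and satisfies a.e.*
$$\mathcal R_\beta'-\beta(\Theta(w))\,q'=-D_\beta,\qquad D_\beta=\sum_\pm\int\kappa(w)(I^\pm-B(w))\big(\beta(T^\pm)-\beta(\Theta(w))\big)\,dm. \tag{7}$$
*The integrand of $D_\beta$ is nonnegative.*

*Proof.* For fixed $\omega$, $\kappa$ lies between two positive constants. The formulas for $I^\pm$ then give the pointwise convergence of $I^\pm$ needed in parts 2 and 3. Also $|I^\pm-B(w)|\le C\max\partial_\vartheta b$. Hence (3) justifies dominated convergence and differentiation under the integral over $\Omega$. This proves parts 1–3.

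The chain rule gives $\mathcal R_\beta'=\sum_\pm\int\beta(T^\pm)\kappa(w)(B(w)-I^\pm)\,dm$. Together with (6), this is (7). The sign follows from the monotonicity of $b$ and $\beta$. Finally, $|\mathcal R_\beta|\le\sup|\beta|\int|I^+-I^-|\,dm$. ∎

Call a right-continuous $w:\mathbb R\to\mathcal I$ an *admissible function* if it has left limits, its jumps are admissible pairs, and $Q=\varphi(w)$ is Lipschitz. The next lemma is a stationary form of Kruzhkov's inequality [Kr].

**Lemma 6.** *Let $w_1,w_2$ be admissible functions. Put $Y=\varphi(w_1)-\varphi(w_2)$ and $\chi=\mathbf 1_{w_1>w_2}$. Then $\chi$ is nonincreasing on intervals where $Y>0$ and nondecreasing on intervals where $Y<0$. For $x<y$,*

$$[\chi Y]_x^y=\int_x^y\chi Y'-\sum_z|Y(z)|, \tag{8}$$

*where $z$ runs over the jump points of $\chi$ in $(x,y]\cap\{Y\ne0\}$.*

*Proof.* Let $Y(z)>0$, and put $a_i=w_i(z-)$ and $c_i=w_i(z+)$. Then $a_1\ne a_2$ and $c_1\ne c_2$, so $\chi$ is locally constant on each side of $z$.

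Suppose that $\chi$ jumps up, so that $a_1<a_2$ and $c_2<c_1$. If $a_2\le c_1$, admissibility of $(a_1,c_1)$ gives $\varphi(a_2)\ge\varphi(a_1)$. Otherwise $c_2<c_1<a_2$, and admissibility of $(a_2,c_2)$ gives $\varphi(c_1)\le\varphi(c_2)$. Both contradict $Y(z)>0$. The case $Y<0$ follows by exchanging $w_1$ and $w_2$.

So $\chi$ jumps at most once on each component of $\{Y\ne0\}$, and there $\chi Y$ jumps by $-|Y|$. Summing over the components gives (8), because $Y'=0$ a.e. on $\{Y=0\}$. ∎

Now let $\beta\in C^1$, $\zeta=\beta\circ\Theta$ and $F(k)=\int_0^k\zeta\varphi'$. For an admissible pair, integration by parts gives

$$F(k_r)-F(k_l)=-\int_{\min(k_l,k_r)}^{\max(k_l,k_r)}\zeta'(k)\,|\varphi(k)-\varphi(k_l)|\,dk. \tag{9}$$

On $\mathcal I=[0,\ell]$ we also have

$$F(w)=\zeta(0)\varphi(w)+\int_0^\ell\zeta'(k)\,\mathbf 1_{w>k}\,(\varphi(w)-\varphi(k))\,dk .$$

Apply (8) to an admissible function $w$ and the constant $k$, multiply by $\zeta'(k)$, and integrate in $k$. The sums in (8) are bounded uniformly in $k$, so Fubini's theorem applies. By (9), they contribute exactly the sum of the jumps of $F(w)$. Under (H3) we conclude that

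$$[F(w)]_x^y\le\int_x^y\beta(\Theta(w))\,Q' . \tag{10}$$

## 4. Proof of Theorem 1

Extend $\Theta,\kappa,B$ continuously by constants outside $[0,\ell]$. Set $\varphi=0$ on $(-\infty,0)$ and $\varphi(k)=\varphi(\ell)-(k-\ell)$ for $k>\ell$. Then $\varphi$ is globally Lipschitz, and Lemma 5 holds for all real-valued measurable $w$.

Fix $a\in(0,d)$ such that $\Theta$ is strictly increasing on $[0,a]$. For $\delta>0$, consider

$$\delta w'=\varphi(w)+q[w]. \tag{11}$$

**Step 1: a half-line problem.** Let $0<\varepsilon<a$. We seek a continuous $w$ that equals $\varepsilon$ on $(-\infty,0]$ and solves (11) on $[0,\infty)$.

The set $\mathcal C=\{p:\ |p|\le M,\ \operatorname{Lip}p\le M\}$ is convex and compact for locally uniform convergence on $\mathbb R$. For $p\in\mathcal C$, let $w_p$ equal $\varepsilon$ on $(-\infty,0]$ and solve $\delta w_p'=\varphi(w_p)+p$ on $[0,\infty)$. By Gronwall's inequality and Lemma 5, $p\mapsto q[w_p]$ maps $\mathcal C$ continuously into itself. The Schauder–Tychonoff theorem gives a fixed point, hence a solution $w=w_\varepsilon$.

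Since $\varphi(\ell+M+1)+M<0$, we have $w\le\ell+M+1$.

We claim that $w>0$. By (6), $q'<0$ wherever $w\le0$. Indeed, $B(w)$ is minimal there, while $I^+>B(0)$ because $w=\varepsilon$ on $(-\infty,0]$.

Suppose that $x_0$ is the first zero of $w$. Then $q(x_0)=\delta w'(x_0)\le0$ and $q'(x_0)<0$, so $q<0$ on a maximal interval $(x_0,x_1)$. Write $\varphi(w)=c(x)w$ with $c$ bounded. Variation of constants shows that $w<0$ on $(x_0,x_1)$. Hence $q$ decreases strictly there, so $x_1=\infty$ and $q\not\to0$ at $+\infty$. But $\Theta(w)=\theta_-$ on $(x_0,\infty)$, which contradicts Lemma 5(3).

In case (a), the same argument at the level $d$, with signs reversed, gives $w<d$. Here $B(w)$ is maximal wherever $w\ge d$, and $I^+<B(d)$.

**Step 2: $w_\varepsilon$ reaches $a$.** Suppose not, and let $k=\sup w\in[\varepsilon,a]$. If $k=\varepsilon$, then $I^+(0)=B(\varepsilon)\ge I^-(0)$. This gives $\delta w'(0+)\ge\varphi(\varepsilon)>0$, which is impossible. So $k>\varepsilon$.

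Choose $x_i>0$ with $w(x_i)\to k$. Along a subsequence, $x_i$ tends to a limit in $(0,\infty]$ and $w(\cdot+x_i)\to\tilde w$ locally uniformly. The limit satisfies $0\le\tilde w\le k=\tilde w(0)$. By Lemma 5 it solves (11) and is $C^2$ near $0$. Therefore

$$0\ge\delta\tilde w''(0)=\sum_\pm\int\kappa(k)\big(B(k)-\tilde I^\pm(0)\big)\,dm .$$

Since $B$ is strictly increasing on $[0,k]$, this forces $\tilde w\equiv k$. Then (11) gives $\varphi(k)=0$, contrary to (H1).

**Step 3: $\varepsilon\to0$.** Let $x_\varepsilon$ be the first point where $w_\varepsilon=a$. For fixed $\delta$, the functions $w_\varepsilon$ are uniformly bounded and uniformly Lipschitz.

Suppose that $x_\varepsilon$ stays bounded along a sequence $\varepsilon\to0$. Then a limit $w_0\ge0$ vanishes on $(-\infty,0]$, solves (11) on $[0,\infty)$, and takes the value $a$. It satisfies $I^+(0)=B(0)<I^-(0)$. Thus $\delta w_0'(0+)=q(0)<0$, a contradiction.

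Hence $x_\varepsilon\to\infty$. A subsequence of $w_\varepsilon(\cdot+x_\varepsilon)$ converges to a solution $w^\delta$ of (11) on $\mathbb R$, with

$$0\le w^\delta\le\ell+M+1,\qquad w^\delta\le a\ \text{ on }(-\infty,0],\qquad w^\delta(0)=a .$$

In case (a), also $w^\delta\le d$.

**Step 4: $\delta\to0$.** Choose a sequence $\delta\to0$ along which $-q[w^\delta]$ converges locally uniformly to a Lipschitz function $Q$, and $w^\delta$ converges at every rational point. Equation (11) gives a one-way crossing rule.

> $(*)$ Suppose that $\varphi(k)>Q$ on a compact interval $J$. For small $\delta$ and $x<y$ in $J$, $w^\delta(x)\ge k$ implies $w^\delta(y)\ge k$. If instead $\varphi(k)<Q$ on $J$, then $w^\delta(x)\le k$ implies $w^\delta(y)\le k$.

Let $W$ be either $\liminf w^\delta$ or $\limsup w^\delta$. If $\varphi(k)>Q(x_0)$, then near $x_0$ the function $W$ cannot pass from above $k$ to below $k$. If $\varphi(k)<Q(x_0)$, it cannot pass from below $k$ to above $k$.

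By (H1), the levels $k\ge0$ with $\varphi(k)\ne Q(x_0)$ are dense in $[0,\infty)$. So $W$ has one-sided limits at $x_0$, since otherwise it would cross such a level in both directions arbitrarily near $x_0$.

The two choices of $W$ agree on the rationals, and each has only countably many discontinuities. Thus $w^\delta\to w$ outside a countable set, where $w$ is right-continuous with left limits. By Lemma 5(2) and (11),

$$\varphi(w)=Q=-q[w].$$

The crossing rule also shows that every jump of $w$ is admissible. Moreover, $w\le a$ on $(-\infty,0)$.

**Step 5: $w\le\ell$.** Only case (b) needs proof. There, $\{w>\ell\}=\{Q<\varphi(\ell)\}$ is an open subset of $[0,\infty)$. On this set $B(w)$ is minimal, so $Q'\ge0$ by (6). But $Q=\varphi(\ell)$ at the left endpoint of any component. So the set is empty, and $w$ is an admissible function with values in $[0,\ell]$.

**Step 6: the end states.** Adding (7) and (10) gives

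$$\big[F(w)+\mathcal R_\beta\big]_x^y\le-\int_x^yD_\beta . \tag{12}$$

The left side is bounded, so $D_\beta\in L^1(\mathbb R)$. Since $\beta'>0$, the integrand of $D_\beta$ is at least $c(\omega)(I^\pm-B(w))^2$ with $c(\omega)>0$. Hence $I^+-I^-\in L^2(\mathbb R)$ for a.e. $\omega$. This function is Lipschitz, so it tends to $0$ at $\pm\infty$. By dominated convergence, $Q(\pm\infty)=0$.

The only zeros of $\varphi$ in $[0,\ell]$ are $0$ and $d$. Since $w\le a$ on $(-\infty,0)$, we get $w(-\infty)=0$. For large $x$ we have $Q<\varphi(a)$, so $\mathbf 1_{w>a}$ is eventually constant by Lemma 6. Thus $w(+\infty)$ exists and equals $0$ or $d$.

Suppose that $w(+\infty)=0$. Then (12) and Lemma 5(4) give $D_\beta=0$, so $I^+=I^-$ and $Q\equiv0$. Now $(*)$ and $w^\delta(0)=a$ give $w\ge a$ on $(0,\infty)$, a contradiction.

Therefore $w(+\infty)=d$, and $U(w)$ is the required profile. ∎

The assumption that $\varphi$ is constant on no interval was used only for compactness in Step 4.

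## 5. Proof of Theorem 2

**Part 1.** Let $0<k<d$ and $\beta=\mathbf 1_{(\Theta(k),\infty)}$, so that $\beta(\Theta(w))=\mathbf 1_{w>k}$. Add (7) to (8) for the pair $(w,k)$, and let $x\to-\infty$, $y\to+\infty$. This gives

$$\varphi(k)\ge\int_{\mathbb R}D_\beta .$$

Fix $\omega$. Since $I^+$ goes from $B(0)$ to $B(d)$, there is a first point $x_1$ with $I^+(x_1)=B(k)$. This value is an average of $B(w)$ over $(-\infty,x_1)$, and $w<k$ near $-\infty$. So $w>k$ on a subset of $(-\infty,x_1)$ of positive measure. On that subset $I^+<B(k)<B(w)$, and the integrand of $D_\beta$ is positive. Hence $\varphi(k)>0$.

**Part 2.** We adapt the contraction argument of [LMS1, Theorem 4.3], without its $BV$ and $L^1$ hypotheses.

The change of variable $dy=\kappa_2(u(x))\,dx$ is invertible, preserves admissibility, and maps shifts to shifts. So we may assume that $\kappa=\kappa(\omega)$. Then $I^++I^-=2\mathcal E*B(w)$, where $\mathcal E=\frac\kappa2e^{-\kappa|x|}$.

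Let $w_1,w_2$ be admissible profiles, and write $Z=B(w_1)-B(w_2)=Z_+-Z_-$. With $Y$ and $\chi$ as in Lemma 6, equation (6) gives

$$\chi Y'=\int2\kappa(\mathcal E*Z_+-Z_+)\,dm-\int2\kappa\big((1-\chi)\,\mathcal E*Z_++\chi\,\mathcal E*Z_-\big)\,dm .$$

The first integral is the derivative of $\int(J^--J^+)\,dm$, where $J^\pm$ are the intensities generated by the source $Z_+$. This primitive vanishes at $\pm\infty$, as does $Y$. So (8) implies

$$(1-\chi)\,\mathcal E*Z_++\chi\,\mathcal E*Z_-=0\quad\text{a.e.}$$

Since $\mathcal E>0$, either $w_1\le w_2$ everywhere or $w_1\ge w_2$ everywhere.

Consequently the closed sets $\{h:w_1(\cdot+h)\ge w_2\}$ and $\{h:w_1(\cdot+h)\le w_2\}$ cover $\mathbb R$. By the limits at infinity, the second omits all large positive $h$ and the first omits all large negative $h$. By connectedness they intersect, so $w_2$ is a shift of $w_1$.

When $w_1=w_2$, the two sets meet only at $0$. The first then contains $(0,\infty)$, which is monotonicity.

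**Part 3.** Suppose that $\Theta(w)\le\theta_+$. Since $\theta_-<\theta_+$, we have $I^+<B(d)$ everywhere. Choose $X$ so that, on $[X,\infty)$, $w$ stays in an interval around $d$ where $\varphi'<0$ and $\Theta'<0$. Then $w\ge d$ on $[X,\infty)$.

If $w\equiv d$ there, then $I^-(X)=B(d)$ and $q(X)<0$. This contradicts $q(X)=-\varphi(d)=0$. So, increasing $X$, we may assume that $w(X)>d$.

For $d<k<w(X)$, take $\beta=\mathbf 1_{(\Theta(k),\infty)}$. On $[X,\infty)$ we have $\beta(\Theta(w))=\mathbf 1_{Q>\varphi(k)}$. By (7), the function $(Q-\varphi(k))_++\mathcal R_\beta$ is nonincreasing there. Comparing its values at $+\infty$ and at $X$ gives

$$-\varphi(k)\le\mathcal R_\beta(X)\le\int\big(I^+(X)-B(k)\big)_+\,dm .$$

The integrand is at most $C(k-d)\max\partial_\vartheta b$. For each $\omega$, it vanishes when $k$ is close enough to $d$. So the right side is $o(k-d)$, which contradicts $\varphi'(d)<0$. ∎

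## 6. Proof of Theorem 3

### The arc and Liu's condition

Consider the following equations for $(V,\Phi)\in\mathbb R^n\times\mathbb R$:

$$f(V)-f(\bar u)-s(V-\bar u)=\Phi L,\qquad\theta(V)=\vartheta .$$

Their linearization in $(V,\Phi)$ at $V=\bar u=u_0$, $s=\lambda_0$ is injective. Indeed, multiplying by $l$ shows that a kernel element has zero $\Phi$-component. Its $V$-component is then a multiple of $r$, and it vanishes because $\nabla\theta\cdot r\neq0$.

The implicit function theorem gives a smooth, locally unique solution $(V,\Phi)(\vartheta;\bar u,s)$. It equals $(\bar u,0)$ at $\vartheta=\theta(\bar u)$, so $\Phi=(\vartheta-\theta(\bar u))\Psi$ with $\Psi$ smooth.

At $\bar u=u_0$ and $\vartheta=\theta(u_0)$, differentiation gives

$$(Df(u_0)-s)V_\vartheta=\Psi L,\qquad\text{hence}\qquad(\lambda_0-s)\,l\cdot V_\vartheta=\Psi\,l\cdot L .$$

At $s=\lambda_0$ it follows that $\Psi=0$, $V_\vartheta=r/(\nabla\theta\cdot r)$, and

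$$\partial_s\Psi=-\frac1{(l\cdot L)(\nabla\theta\cdot r)}<0 .$$

So locally $\Psi(\vartheta;\bar u,\cdot)$ has a unique zero $\hat s(\vartheta;\bar u)$, and $\Psi$ has the sign of $\hat s-s$. The curve $\vartheta\mapsto V(\vartheta;\bar u,\hat s)$ is the Hugoniot curve of $\bar u$, and $\hat s$ is its shock speed.

Define the arc by $(U,\varphi)(k)=(V,\Phi)(\theta_-+k;u_-,s)$. Then $\Theta(k)=\theta_-+k$, and $u_+=U(d)$ with $d=\theta_+-\theta_-\ne0$. Replacing $(\theta,b(\omega,\vartheta),L)$ by $(-\theta,-b(\omega,-\vartheta),-L)$ if necessary, we may assume that $d>0$.

By (4) and local uniqueness, every profile with values in a small neighbourhood $\mathcal U$ lies on this arc. Local uniqueness also gives $\Phi(\theta_-+k;U(k_l),s)=\varphi(k)-\varphi(k_l)$. Therefore

$$\operatorname{sign}\frac{\varphi(k)-\varphi(k_l)}{k-k_l}=\operatorname{sign}\big(\hat s(\theta_-+k;U(k_l))-s\big).$$

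Thus admissible pairs are exactly the jumps satisfying Liu's condition. Liu's strict condition for $(u_-,u_+,s)$ says exactly that $\varphi>0$ on $(0,d)$. Necessity and uniqueness now follow from Theorem 2.

### Uniform derivative bounds

**Lemma 7.** *There are $K,c_1>0$, independent of the shock and of $\delta$, with the following property. If $d\le c_1$, every solution $w:\mathbb R\to[0,d]$ of (11) satisfies $|w'|\le Kd$. If $2\le j\le c_1/d$, then $|w^{(j)}|$ is bounded independently of $w$ and $\delta$.*

*Proof.* Constants $C$ are independent of the shock, $\delta$, $K$ and $j$. By (5), $C^{-1}\kappa_0\le\kappa\le C\kappa_0$. Choose $c_0>0$ such that

$$2\int(\min\kappa)(\min\partial_\vartheta b)\,dm\ge4c_0,$$

with the minima taken over fixed compact neighbourhoods of $u_0$ and $\theta(u_0)$.

For fixed $\delta$, let $\mathcal W$ be the set of solutions with values in $[0,d]$. It is invariant under shifts and compact for locally uniform convergence. Its elements satisfy

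$$\delta w''=\varphi'(w)w'+q' . \tag{13}$$

*First derivative.* We double the variables, as in the theory of viscosity solutions. Put $\Lambda=Kd$ and suppose that

$$A=\sup\{w(y)-w(x)-\Lambda|y-x|:\ w\in\mathcal W,\ x,y\in\mathbb R\}>0 .$$

By shift invariance and compactness, the supremum is attained at some $w$ and $x\ne y$. There,

$$w'(x)=w'(y)=\pm\Lambda,\qquad w''(y)\le0\le w''(x).$$

Put $\Delta=w(y)-w(x)=A+\Lambda|y-x|$. Since $|w(z)-w(z')|\le A+\Lambda|z-z'|$ for all $z,z'$, the formulas for $I^\pm$ give

$$|I^\pm-B(w)|\le Cb_0\min(d,\ A+\Lambda/\kappa_0).$$

It follows that $|I^\pm(y)-I^\pm(x)|\le Cb_0\Delta$. For $\kappa_0|y-x|\ge1$ this is the triangle inequality. For $\kappa_0|y-x|\le1$ it follows by integrating the transfer equation. That equation also gives the bound $C\kappa_0b_0d\,|y-x|$. Hence

$$|I^\pm(y)-I^\pm(x)|\le Cb_0\Delta\min(1,\kappa_0/K).$$

By dominated convergence, we can fix $K$ so large that

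$$\sum_\pm\int\kappa(w(y))\,|I^\pm(y)-I^\pm(x)|\,dm\le c_0\Delta .$$

Then (6) gives $q'(y)-q'(x)\ge(3c_0-Cd)\Delta$, where the term $Cd\Delta$ comes from the variation of $\kappa$. By (13),

$$0\ge\delta\big(w''(y)-w''(x)\big)\ge(3c_0-Cd-CKd)\Delta .$$

This is false for small $d$. So $|w'|\le Kd$.

*Higher derivatives.* Put $M_j=\sup_{\mathcal W}\|w^{(j)}\|_\infty$. Let $\Pi_j$ denote bounds that depend on $j$ and on bounds for $M_1,\dots,M_{j-1}$, but not on $\delta$. Below, superscripts on $\kappa$ and $B$ denote $x$-derivatives of $\kappa(w)$ and $B(w)$. For $I=I^\pm$,

$$\pm I^{(j+1)}+\kappa I^{(j)}=\kappa B^{(j)}+\sum_{i=1}^j\binom ji\kappa^{(i)}(B-I)^{(j-i)} .$$

Induction on $j$ gives

$$|I^{(j)}|\le b_0\min(\kappa_0\Pi_j,\ CM_j+\Pi_j). \tag{14}$$

The first bound follows from $\pm I^{(j)}=(\kappa(B-I))^{(j-1)}$. The second follows from (5), because the bounded solution of $\pm y'+\kappa y=\kappa h$ satisfies $|y|\le\sup|h|$.

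Together with (6) and (11), the same induction shows that every $M_j$ is finite. So $\mathcal W$ is compact in $C^\infty_{\rm loc}$, and every $M_j$ is attained.

Split $\Omega$ at a large fixed value of $\kappa_0$. Then (14) gives $\sum_\pm\int\kappa|(I^\pm)^{(j)}|\,dm\le c_0M_j+\Pi_j$. Differentiating (13) $j\ge2$ times, we obtain

$$\delta w^{(j+2)}=\varphi'(w)w^{(j+1)}+\Big(2\int\kappa\,\partial_kB\,dm+(j+1)\varphi''(w)w'\Big)w^{(j)}+e_j,$$

where $|e_j|\le(c_0+Cd)M_j+\Pi_j$. At a point where $|w^{(j)}|=M_j$, this yields

$$\big(3c_0-Cd-C(j+1)Kd\big)M_j\le\Pi_j .$$

If $jd\le c_1$ and $c_1$ is small, then $M_j\le\Pi_j/c_0$. Induction on $j$ completes the proof. ∎

Now assume Liu's strict condition and take $\ell=d$. Then (H2a) and (H3) hold, and Steps 1–3 of Section 4 give solutions $w^\delta$ with values in $[0,d]$. In Step 4, Lemma 7 and the Arzelà–Ascoli theorem supply the compactness, even if $\varphi$ is constant on some interval. The limit is $C^N$ whenever $(N+1)d\le c_1$, and Step 6 gives its end states.

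Since $d\le C|u_+-u_-|$, and $U([0,d])\subset\mathcal U$ for small $\varepsilon_0$, Theorem 3 follows. ∎

## 7. Proof of Theorem 4

The thermodynamic arguments below adapt those of Weyl [We].

**The curve.** Fix all components of $f(u)-su$ except the last. Then $v=s+j\tau$, and the vectors $jv_\perp-\alpha H$ and $h=(\tau-\tau_A)H$ are constant. The pressure is

$$p=P(\tau):=\text{const}-j^2\tau-\frac{|h|^2}{2(\tau-\tau_A)^2}.$$

If $h=0$, then $H_\pm=0$; we take $H\equiv0$ and let $\tau$ range over $(0,\infty)$. Otherwise, let $\tau$ range over the component of $(0,\infty)\setminus\{\tau_A\}$ containing $\tau_\pm$. In both cases $P$ is concave.

Substitution shows that the last component of $f(u)-su$ equals $j\big(e+\int P\,d\tau\big)$, up to a constant.

**Compression raises the entropy.** Consider two states on this curve with $\tau_r<\tau_l$ and equal last components. Then $e_r-e_l=\int_{\tau_r}^{\tau_l}P\,d\tau$.

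Suppose that $S_r\le S_l$. The strictly convex function $p(\cdot,S_r)$ is then at most $P$ at both endpoints, hence less than $P$ between them. This gives

$$e_r-e_l\le e(\tau_r,S_r)-e(\tau_l,S_r)=\int_{\tau_r}^{\tau_l}p(\tau,S_r)\,d\tau<\int_{\tau_r}^{\tau_l}P\,d\tau,$$

a contradiction. So $S_r>S_l$. In particular, $S_+>S_-$.

**The arc.** The convex function $p(\cdot,S_-)-P$ vanishes at $\tau_-$ and is negative at $\tau_+$. It is therefore negative on $[\tau_+,\tau_-)$. On this interval, $p(\tau,S)=P(\tau)$ has a unique solution $S>S_-$. Its temperature exceeds $\theta_-$, because $\theta_\tau=-p_S<0$ and $\theta_S>0$.

As $\tau$ decreases to the left end of its range, $P(\tau)-\hat p(\tau,\theta_-)\to-\infty$. Let $\tau_*$ be the largest zero of this difference below $\tau_+$. The states with $\tau_*\le\tau\le\tau_-$ form an arc, with

$$k=\tau_--\tau,\qquad d=\tau_--\tau_+,\qquad\ell=\tau_--\tau_* .$$

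On it, $\Theta\ge\theta_-=\Theta(\ell)$. The Gibbs relation $de+p\,d\tau=\theta\,dS$ gives

$$\varphi'(k)=j\,\Theta(k)\,S'(k).$$

**The hypotheses of Theorem 1.** At a critical point of $S(k)$, differentiating $p=P$ twice gives $p_SS''=P''-p_{\tau\tau}<0$. So $S$ has at most one critical point. Since $\varphi(0)=\varphi(d)=0$, it has exactly one, say $k_s$, and $k_s\in(0,d)$. Hence $\varphi'>0$ on $[0,k_s)$ and $\varphi'<0$ on $(k_s,\ell]$.

This proves (H1) and $\varphi(\ell)=\min\varphi$. Also $\Theta'(0)=p_S+\theta_SS'(0)>0$, so (H2b) holds.

Every admissible pair has $k_l<k_s<k_r$ and is therefore compressive. With $\beta(\vartheta)=-1/\vartheta$,

$$\int_{k_l}^{k_r}\beta(\Theta)\varphi'\,dk=-j(S_r-S_l)<0 .$$

This is (H3), and Theorem 1 gives the profile.

For a fast or slow shock with $h\ne0$, the whole arc lies on one side of $\tau_A$, so the jumps are of the same kind as the shock. If $h=0$, the shock and its jumps are gas-dynamical, and we regard them as being of that kind.

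**Gas dynamics.** Here

$$p_S\,S'=j^2+p_\tau,\qquad\hat p_\theta\,\Theta'=j^2+\hat p_\tau .$$

The first identity shows that the flow relative to the shock is supersonic for $k<k_s$ and subsonic for $k>k_s$. So all jumps are Lax shocks. The second shows that $\Theta'(d)<0$ exactly when the downstream flow is isothermally subsonic. In that case Theorem 2(3) gives $\sup\theta>\theta_+$.

For a polytropic gas, the condition is $\gamma\mathrm{Ma}_+^2<1$, where the downstream Mach number satisfies

$$\mathrm{Ma}_+^2=\frac{(\gamma-1)\mathrm{Ma}^2+2}{2\gamma\mathrm{Ma}^2-(\gamma-1)} .$$

This is equivalent to $\gamma(3-\gamma)\mathrm{Ma}^2>3\gamma-1$.

If the inequality fails, then $\Theta'(d)\ge0$. Since $\Theta$ is proportional to $\tau P(\tau)$, it is a strictly concave quadratic, and so it is strictly increasing on $[0,d]$. Theorem 1, applied with $\ell=d$, gives a profile with $\theta_-\le\theta\le\theta_+$. ∎

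**Remark.** Jumps cannot be excluded in Theorem 4. Every profile on the arc satisfies $|q|\le\int\big(b(\omega,\max\Theta)-b(\omega,\theta_-)\big)\,dm$. If this bound is less than $\varphi(k_s)$, Lemma 6 shows that $\mathbf 1_{w>k_s}$ is nondecreasing. Since $w$ then never equals $k_s$, an admissible profile has exactly one jump.
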